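\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
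\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Stochastic Ericksen--Leslie system in dimension three]
{Global weak solutions to the stochastic Ericksen--Leslie equations
in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ginzburg--Landau approximations of the simplified stochastic
Ericksen--Leslie system, on a bounded domain of dimension two or three,
subconverge to a global weak martingale solution for arbitrary finite-energy
data. The elastic force enters the momentum equation as the integrable function
$-(\nabla\bd)^T(\Delta\bd+|\nabla\bd|^2\bd)$, with no defect measure. In
dimension two this is equivalent to the usual formulation, and we recover a
theorem of Du and Wang. In dimension three we need no hemisphere or symmetry
condition, and the result appears to be new even without noise. The proof shows
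that the sets on which the director energy concentrates have too little capacity
to transmit a force to a viscous fluid.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$, $n\in\{2,3\}$, be a bounded smooth domain. We study the
simplified stochastic Ericksen--Leslie system
\begin{equation}\label{SEL}
\left\{\begin{array}{l}
d\bu+(\bu\cdot\nabla\bu+\nabla P-\Delta\bu)\,dt
   =-(\nabla\bd)^T\tau\,dt+S(\bu)\,dW_1,\\
\nabla\cdot\bu=0,\\
d\bd+\bu\cdot\nabla\bd\,dt=\tau\,dt+(\bd\times\bh)\circ dW_2,
\qquad \tau=\Delta\bd+|\nabla\bd|^2\bd,
\end{array}\right.
\end{equation}
for a velocity $\bu\in\R^n$, a pressure $P$ and a director $\bd\in\Sp$. The first
noise is of It\^o type and is driven by a cylindrical Wiener process $W_1$ on a
separable Hilbert space $K_1$. The second is of Stratonovich type and is driven by
an independent real Brownian motion $W_2$. All physical constants are set to one.
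The vector $(\nabla\bd)^T\tau$ has components $\pa_i\bd\cdot\tau$. With
$(\nabla\bd\odot\nabla\bd)_{ij}=\pa_i\bd\cdot\pa_j\bd$, a smooth director satisfies
\begin{equation}\label{forms}
(\nabla\bd)^T\tau=\nabla\cdot\big(\nabla\bd\odot\nabla\bd
-\tfrac12|\nabla\bd|^2\mathbb I\big),
\end{equation}
so \eqref{SEL} is the system of \cite{DW} up to a change of pressure. We call the
two sides of \eqref{forms} the \emph{force form} and the \emph{stress form} of the
elastic term. The initial and boundary conditions are
\begin{equation}\label{IBC}
(\bu,\bd)|_{t=0}=(\bu_0,\bd_0),\qquad \bu|_{\pa D}=0,\qquad
\frac{\pa\bd}{\pa\mathbf n}\Big|_{\pa D}=0\ \ \text{or}\ \ \bd|_{\pa D}=\bd_0 .
\end{equation}
The \emph{Ginzburg--Landau system} with parameter $\ve\in(0,1]$ is obtained by
letting $\bd$ take values in $\R^3$ and replacing the formula for $\tau$ in
\eqref{SEL} by
\begin{equation}\label{GL}
\tau=\Delta\bd-\f_\ve(\bd),\qquad \f_\ve=\nabla F_\ve,\qquad
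F_\ve(\bd)=\frac{(1-|\bd|^2)^2}{4\ve^2}.
\end{equation}
For this system the force and stress forms agree up to a gradient; see
\eqref{id1}.

Without noise, the penalized system was introduced by Lin--Liu \cite{LL}. In
dimension two, global weak solutions of \eqref{SEL} are due to Lin--Lin--Wang
\cite{LLW} and Hong \cite{Hong}. The limit $\ve\to0$ was justified by Kortum
\cite{Ko} and Du--Huang--Wang \cite{DHW}, through concentration-cancellation in
the spirit of DiPerna--Majda \cite{DM}. In dimension three, Lin--Wang \cite{LW}
obtained global weak solutions when $\bd_0$ takes values in a hemisphere, a
hypothesis that excludes concentration. The same hypothesis is used in the recent
work \cite{BN}, and an axisymmetric case is treated in \cite{KW}. For general
data the known global solutions are measure-valued or energy-variational
\cite{La,LR}, and the existence of weak solutions is listed as open in \cite{DLS}.

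With noise, the penalized system was solved by
Brze\'zniak--Hausenblas--Razafimandimby \cite{BHR}. For \eqref{SEL} in dimension
two, de Bouard--Hocquet--Prohl \cite{BHP} constructed Struwe-like solutions on the
torus. Du--Wang \cite{DW} proved that the Ginzburg--Landau approximations on
bounded planar domains subconverge to a global weak martingale solution. In
dimension three, Feng, Grotowski, Hong, van der Heide and Wu \cite{FG} recently
proved convergence, for general Frank constants, up to the maximal time of a
strong solution. Our aim is to extend the theorem of \cite{DW} to dimension three,
for all times and all finite-energy data.

We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of
$L^2(D)$. Let $\bH$ and $\bJ$ be the closures in $L^2$ and $H^1_0$ of the
divergence-free fields in $C_c^\infty(D;\R^n)$. Let $\bV=H^1(D;\R^3)$ in the
Neumann case and $\bV=H^1_0(D;\R^3)$ in the Dirichlet case. The symbol
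$\mathcal L_2$ denotes Hilbert--Schmidt operators, and $C_w$ denotes weakly
continuous paths. We regard $W_1$ as a continuous process in a Hilbert space $K_2$
into which $K_1$ has a Hilbert--Schmidt embedding. Put
\begin{align*}
\En_0&=\tfrac12\|\bu\|^2+\tfrac12\|\nabla\bd\|^2,\qquad
\En_\ve=\En_0+\int_DF_\ve(\bd)\,dx,\\
q(\bu,\bd)&=\tfrac12\|S(\bu)\|^2_{\mathcal L_2(K_1,\bH)}
+\tfrac12\|\bd\times\nabla\bh\|^2
+\tfrac12\ip{\nabla\bd}{\bd\times(\bh\times\nabla\bh)} .
\end{align*}

\begin{definition}\label{def}
A \emph{weak martingale solution} of \eqref{SEL}, \eqref{IBC} consists of a
filtered probability space satisfying the usual conditions, Wiener processes
$W_1,W_2$ as above, and progressively measurable processes $(\bu,\bd,\tau)$ with
the following properties, almost surely and for every $T<\infty$.
\begin{enumerate}
\item $\bu\in C_w([0,T];\bH)\cap L^2(0,T;\bJ)$, $\bd\in C_w([0,T];H^1)$,
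$\bd(t)-\bd_0\in\bV$, $|\bd|=1$ and $\tau\in L^2((0,T)\times D)$.
\item For a.e.\ $t$ and all $\psi\in\bV\cap L^\infty$,
\begin{equation}\label{tension}
\ip\tau\psi=-\ip{\nabla\bd}{\nabla\psi}+\ip{|\nabla\bd|^2\bd}{\psi}.
\end{equation}
\item For all $t$ and all divergence-free $\varphi\in C_c^\infty(D;\R^n)$,
\begin{align}
\ip{\bu(t)-\bu_0}{\varphi}+\int_0^t\big(\ip{\nabla\bu}{\nabla\varphi}
+\ip{\bu\cdot\nabla\bu+(\nabla\bd)^T\tau}{\varphi}\big)ds
&=\int_0^t\ip\varphi{S(\bu)dW_1},\label{mom}\\
\bd(t)-\bd_0+\int_0^t(\bu\cdot\nabla\bd-\tau)\,ds&=\by(t),\label{dir}
\end{align}
where $\by(t)=\int_0^t\bd\times\bh\,dW_2+\frac12\int_0^t(\bd\times\bh)\times\bh\,ds$.
\item For all $t$,
\begin{equation}\label{energy}
\begin{split}
\En_0(t)+\int_0^t\big(\|\nabla\bu\|^2+\|\tau\|^2\big)ds
\le{}&\En_0(0)+\int_0^tq(\bu,\bd)\,ds+\int_0^t\ip\bu{S(\bu)dW_1}\\
&+\int_0^t\ip{\nabla\bd}{\bd\times\nabla\bh}\,dW_2 .
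\end{split}
\end{equation}
\end{enumerate}
Weak martingale solutions of the Ginzburg--Landau system are defined in the same
way, with $|\bd|\le1$ in (1), $-\f_\ve(\bd)$ in place of $|\nabla\bd|^2\bd$ in
(2), and $\En_\ve$ in place of $\En_0$ in (4).
\end{definition}

\begin{assumption}\label{A}
The map $S:\bH\to\mathcal L_2(K_1,\bH)$ is Lipschitz,
$\bh\in W^{1,3}\cap L^\infty(D;\R^3)$, and
$(\bu_0,\bd_0)\in\bH\times H^1(D;\Sp)$. In the Dirichlet case $\bh=0$ on $\pa D$,
so that the noise preserves the boundary values.
\end{assumption}

\begin{theorem}\label{main}
Let $n\in\{2,3\}$ and let Assumption \ref{A} hold.
\begin{enumerate}
\item[(a)] For each $\ve\in(0,1]$ the Ginzburg--Landau system has a weak
martingale solution.
\item[(b)] Every sequence of such solutions with $\ve\to0$ has a subsequence with
the following property. On some probability space $\Omega'$ there are copies
$(\bu^\ve,\bd^\ve,\tau^\ve,W^\ve_1,W^\ve_2)$ of its terms, with the same laws, and
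a weak martingale solution $(\bu,\bd,\tau,W_1,W_2)$ of \eqref{SEL}, \eqref{IBC}
such that, for all $T<\infty$ and $1\le p<2$,
\begin{gather*}
(\bu^\ve,\bd^\ve)\rightharpoonup(\bu,\bd)\ \text{ in }
L^2(\Omega';L^2(0,T;H^1(D))),\\
\nabla\bd^\ve\to\nabla\bd\ \text{ in }L^p(\Omega'\times(0,T)\times D).
\end{gather*}
\item[(c)] For a.e.\ $(\omega,t)$ this solution satisfies \eqref{forms} in the
sense of distributions in $D\setminus\Sigma$. Here $\Sigma=\emptyset$ if $n=2$. If
$n=3$, then $\Sigma=\Sigma(\omega,t)$ is a relatively closed set with
$\mathcal H^1(\Sigma)<\infty$.
\end{enumerate}
\end{theorem}

For $n=2$, part (c) turns \eqref{mom} into the stress form used in \cite{DW}, so we
recover \cite[Theorem 1.2]{DW} under weaker hypotheses on $S$ and $\bh$. For $n=3$,
$S=0$ and $\bh=0$, we obtain a global solution of the deterministic system that
satisfies the energy inequality, for every $(\bu_0,\bd_0)\in\bH\times H^1(D;\Sp)$.

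One limitation should be stated clearly. For $n=3$ the two sides of \eqref{forms}
can differ for a singular director, and the solutions in \cite{LW} satisfy the
stress form. We do not prove that \eqref{forms} holds across $\Sigma$. Existence
\emph{in stress form} for general three-dimensional data therefore remains open.
Remark \ref{example} shows that in dimension three the stress form is not preserved
by weak limits, even of steady solutions.

The difficulty in (b) is that $(\nabla\bd^\ve)^T\tau^\ve$ is a product of two weakly
convergent factors and may concentrate along curves. We do not exclude
concentration of the energy. Instead we use the momentum equation: a curve in
$\R^3$ has zero $H^1$-capacity, so a fluid with finite dissipation cannot feel a
force carried by it. This is the mechanism of Stokes' paradox. For scalar
equations it is the familiar fact that a measure in $H^{-1}$ does not charge sets
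of zero capacity; see \cite{BGO}. Here the curves have no uniform speed limit, many
widths can occur at once, and the test fields must be bounded and divergence-free.
We show that a concentration of width $\lambda$ stays in place for a time of about
$\lambda^{3/2}$, which is much longer than the diffusion time $\lambda^2$. The
length scales in between leave room for a divergence-free logarithmic cut-off.

Section 2 contains the uniform estimates and the proof of (a). Section 3 gives
estimates on time slices, adapted from \cite{LW}. Section 4 proves the cancellation
of the concentrated force, which is the main new step. Parts (b) and (c) are proved
in Section 5. Appendix A contains the Galerkin scheme and the It\^o computations.

\section{Uniform estimates for the approximate solutions}

The arguments of this section are standard; compare \cite{BHR,DW}. Given a solution
of the Ginzburg--Landau system, let $\bz$ solve the linear Stokes problem
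$d\bz+\mathcal A\bz\,dt=S(\bu)dW_1$, $\bz(0)=0$, where $\mathcal A$ is the Stokes
operator.

\begin{lemma}\label{moments}
For $T<\infty$ and $p\ge1$ there is a constant $C$, independent of $\ve$, such that
\[
\E\Big[\sup_{t\le T}\En_\ve+\int_0^T(\|\nabla\bu\|^2+\|\tau\|^2)dt\Big]^p
+\E\|\bz\|^2_{L^2(0,T;\bJ)}+\E\|\by\|_{C^{1/3}([0,T];L^{12})}\le C .
\]
\end{lemma}

\begin{proof}
The right side $Y$ of \eqref{energy} is a continuous semimartingale that dominates
$\En_\ve$. Since $|\bd|\le1$, its drift is bounded by $C(1+Y)$ and the density of
its quadratic variation by $C(1+Y)^2$. Stopping $Y$ at a large level and using the
Burkholder--Davis--Gundy and Gronwall inequalities, we get
$\E\sup_{t\le T}Y^p\le C$. The bound on $\bz$ follows from It\^o's formula for
$\|\bz\|^2$. The Burkholder--Davis--Gundy inequality at each $x$ gives
$\E\|\by(t)-\by(s)\|_{L^{12}}^{12}\le C|t-s|^6$. Kolmogorov's criterion then gives
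every H\"older exponent below $5/12$.
\end{proof}

The same bounds hold for the Galerkin solutions of Appendix A, which also satisfy
\eqref{dir} and the energy inequality.

\begin{lemma}\label{compact}
Let $(\bu^k,\bd^k,\tau^k,W^k)$, with $W^k=(W_1^k,W_2^k)$, be weak martingale
solutions of Ginzburg--Landau systems, or Galerkin solutions of increasing order
for one fixed $\ve$. After passing to a subsequence and to copies with the same
laws on a common probability space, we have, almost surely and for every $T$,
\begin{equation}\label{conv}
\begin{aligned}
&\bu^k\to\bu\text{ in }C_w([0,T];\bH)\cap L^2(0,T;\bH),
&&\bu^k\rightharpoonup\bu\text{ in }L^2(0,T;\bJ),\\
&\bd^k\to\bd\text{ in }C_w([0,T];H^1)\cap C([0,T];L^2),
&&\tau^k\rightharpoonup\tau\text{ in }L^2((0,T)\times D),
\end{aligned}
\end{equation}
and $W^k\to W$ in $C([0,T];K_2\times\R)$. The copies solve the same equations, and
$W$ is a pair of independent Wiener processes for the filtration generated by the
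limit. The limit satisfies \eqref{dir} and \eqref{energy}, the latter with
$\En_\ve$ in the Galerkin case. All terms of \eqref{mom}, except possibly the
elastic one, converge in probability in $L^2(0,T)$.
\end{lemma}

\begin{proof}
By Lemma \ref{moments} and the equations, $\bd^k$ is bounded in probability in
$C^{1/3}([0,T];L^{3/2})$, and $\ip{\bu^k}{\varphi}$ is bounded in probability in
$C^{1/3}([0,T])$. Here $\varphi$ ranges over a countable set of test fields (Stokes
eigenfunctions in the Galerkin case) whose span is dense in $\bH$. The
Arzel\`a--Ascoli theorem and the compact embedding $H^1\subset L^2$ give tightness
in the topologies of \eqref{conv}. In each of these spaces, countably many
continuous functions separate points. Jakubowski's theorem \cite{Ja} therefore
provides almost surely convergent copies along a subsequence.

The equations and the energy inequality depend only on the joint law, and the
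independence of the increments of $W^k$ from the past is preserved in the limit;
see \cite[Chapter 2]{BFH}. By \cite[Lemma 2.1]{DGT}, if the Wiener processes
converge uniformly and the adapted integrands converge in $L^2(0,T;\mathcal L_2)$,
both in probability, then the stochastic integrals converge in probability in
$L^2(0,T)$. This applies to all our stochastic integrals, because $|\bd^k|\le1$ and
the integrands are at most linear in $\nabla\bd^k$. For the same reason
$q(\bu^k,\bd^k)\to q(\bu,\bd)$ in $L^1(0,T)$. The transport terms converge by
\eqref{conv}. We obtain \eqref{dir} and, by lower semicontinuity, \eqref{energy}
for a.e.\ $t$. Weak continuity extends both to all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Apply Lemma \ref{compact} to the Galerkin solutions. The bound $|\bd^k|\le1$ and
the weak form of \eqref{GL} pass to the limit. Testing the latter with
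$\bd^k-\bd\in\bV$ gives
\[
\int_0^T\|\nabla(\bd^k-\bd)\|^2dt
=-\int_0^T\ip{\tau^k-\tau+\f_\ve(\bd^k)-\f_\ve(\bd)}{\bd^k-\bd}\,dt\to0 .
\]
Hence $(\nabla\bd^k)^T\tau^k\rightharpoonup(\nabla\bd)^T\tau$ in $L^1$, and
\eqref{mom} holds for Stokes eigenfunctions. It extends to all test fields, since
their eigenfunction expansions converge in $H^2\subset L^\infty$.
\end{proof}

\section{Estimates on time slices}

In this section $D\subset\R^3$ is bounded and open, $\ve>0$ is arbitrary, and
\begin{equation}\label{slice}
\bd\in H^1(D;\R^3),\qquad|\bd|\le1,\qquad\Delta\bd-\f_\ve(\bd)=\tau\in L^2(D).
\end{equation}
Thus $\bd\in H^2_{\rm loc}$. Set
\[
w=1-|\bd|^2,\qquad e=\tfrac12|\nabla\bd|^2+F_\ve(\bd),\qquad
\Theta(x,r)=\frac1r\int_{B_r(x)}e .
\]
Direct computation gives
\begin{gather}
\nabla\cdot(\nabla\bd\odot\nabla\bd-e\,\mathbb I)=(\nabla\bd)^T\tau,\qquad
\nabla\cdot(\bd\times\nabla\bd)=\bd\times\tau,\label{id1}\\
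-\Delta w+2\ve^{-2}|\bd|^2w=2|\nabla\bd|^2+2\bd\cdot\tau.\label{id2}
\end{gather}
Fix a radial mollifier $\eta\ge0$ supported in $B_1$, and write
$\bd_\lambda=\eta_\lambda*\bd$.

\begin{lemma}\label{basic}
\textup{(i)} If $B_r(x)\subset D$ and $s\le r$, then
$\Theta(x,s)\le2\Theta(x,r)+4r\|\tau\|^2_{L^2(B_r(x))}$.

\textup{(ii)} If $D'\Subset D$ and $\lambda<\frac12\dist(D',\pa D)$, then, with
$C=C(D',D)$,
\[
\|\ve^{-2}w\|_{L^1(D')}+\|\Delta\bd\|_{L^1(D')}
+\lambda^{-1}\|\nabla\bd-\nabla\bd_\lambda\|_{L^1(D')}
\le C\Big(1+\int_De+\|\tau\|\Big).
\]
\end{lemma}

\begin{proof}
(i) This is the almost monotonicity of \cite[Lemma 3.1]{LW}. Take $x=0$ and
integrate the first identity in \eqref{id1} against the position vector over
$B_s$. For a.e.\ $s\le r$,
\begin{align*}
s^2\pa_s\Theta&=2\int_{B_s}F_\ve+s\int_{\pa B_s}|\pa_r\bd|^2
-\int_{B_s}(x\cdot\nabla\bd)\cdot\tau\\
&\ge-s\,(2s\Theta)^{1/2}\|\tau\|_{L^2(B_r)}.
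\end{align*}
Integration gives
$\Theta(0,s)^{1/2}\le\Theta(0,r)^{1/2}+(2r)^{1/2}\|\tau\|_{L^2(B_r)}$.

(ii) Testing \eqref{id2} with a cut-off function bounds $\ve^{-2}|\bd|^2w$ in
$L^1_{\rm loc}$. Since $|\f_\ve(\bd)|\le\ve^{-2}w=\ve^{-2}|\bd|^2w+4F_\ve(\bd)$,
this bounds the first two terms, on any compact subset of $D$. Let $\Gamma$ be the
fundamental solution of $\Delta$. By the mean value property,
$k_\lambda=\Gamma-\eta_\lambda*\Gamma$ is supported in $\overline B_\lambda$, and by
scaling $\|\nabla k_\lambda\|_{L^1}=C\lambda$. The identity
$\nabla\bd-\nabla\bd_\lambda=\nabla k_\lambda*\Delta\bd$ bounds the third term.
\end{proof}

The next lemma is a quantitative version of the small-energy analysis in
\cite[Section 4]{LW}, which uses the structure of the sphere as in Evans
\cite{Ev}. We include a proof because we need decay of the full gradient at every
scale.

\begin{lemma}\label{small}
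There are absolute constants $\delta_0,C>0$ with the following property. If
$B_\rho(x)\subset D$ and
$\Theta(x,\rho)+\rho\|\tau\|^2_{L^2(B_\rho(x))}\le\delta_0$, then
\[
\frac1s\int_{B_s(x)}|\nabla\bd|^2\le C\Big(\frac s\rho\Big)^{1/2}
\qquad\text{for }0<s\le\rho .
\]
\end{lemma}

\begin{proof}
By scaling we may take $x=0$ and $\rho=1$. Lemma \ref{basic}(i) gives
\begin{equation}\label{morrey}
\Theta(y,r)\le C\delta_0\qquad\text{for }y\in B_{1/2},\ r\le\tfrac12 .
\end{equation}
Since $|\f_\ve(\bd)|\le2\ve^{-1}e^{1/2}$, the interior $H^2$ estimate and Sobolev's
inequality give, for these $y$ and $r$,
\begin{equation}\label{linear}
r^{1/2}\|\nabla\bd\|_{L^6(B_{r/2}(y))}
\le C(1+r/\ve)\,\Theta(y,r)^{1/2}+C(r\delta_0)^{1/2}.
\end{equation}

\emph{Step 1.} Suppose $\ve\le\frac12$. By \eqref{linear} with $r=\ve$, the
oscillation of $\bd$ on $B_{\ve/2}(y)$ is at most $C\delta_0^{1/2}$. By
\eqref{morrey}, the mean of $w^2$ on this ball is at most $C\delta_0$. Hence
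$w\le C\delta_0^{1/2}\le\frac12$ on $B_{1/2}$ when $\delta_0$ is small.

\emph{Step 2.} We claim that, for suitable $\vartheta,\beta\in(0,\frac12)$ and
$\delta_0$,
\begin{equation}\label{decay}
\Theta(0,\vartheta r)\le\vartheta\,\Theta(0,r)+Cr\qquad
\text{whenever }\ve/\beta\le r\le\tfrac12 .
\end{equation}
Rescale $B_r$ to $B_1$. In the new variables $\ve\le\beta$,
$\|\tau\|^2_{L^2(B_1)}\le r$, and $I=\int_{B_1}e$ equals the original
$\Theta(0,r)$. Let $\zeta\in C_c^\infty(B_{3/4})$ be a cut-off function equal to one
on $B_{1/2}$. Testing \eqref{id2} with $\zeta^2w$ and using Step 1 and
$w^2\le4\beta^2e$, we find
\begin{equation}\label{radial}
\int_{B_{1/2}}\big(|\nabla w|^2+F_\ve(\bd)\big)\le C(\beta^2+\delta_0^{1/2})I+Cr .
\end{equation}

Let $c$ be the mean of $\bd$ on $B_1$ and put $\bb=\zeta(\bd-c)$. The
Sobolev--Poincar\'e inequality and \eqref{morrey} give
$\|\nabla\bb\|_{L^2}^2\le CI$ and $s^{-1}\int_{B_s(y)}|\nabla\bb|^2\le C\delta_0$
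for every ball. Thus $\|\bb\|^2_{\rm BMO}\le C\delta_0$. Let $\mathbf P$ be the
Leray projection on $\R^3$. The commutator theorem of \cite{CRW} states that
$[\mathbf P,b]$ is bounded on $L^2$ with norm at most $C\|b\|_{\rm BMO}$. As
$\mathbf P(b^i\nabla b^j)=[\mathbf P,b^i]\nabla b^j$, the field
$X=\mathbf P(\bb\times\nabla\bb)$ satisfies $\|X\|_{L^2}^2\le C\delta_0I$.

On $B_{1/2}$ we have $\bd\times\nabla\bd=\bb\times\nabla\bb+\nabla(c\times\bb)$.
Hence $\bd\times\nabla\bd-X=\nabla G$ there, with $\Delta G=\bd\times\tau$ by
\eqref{id1}. Splitting $G$ into a harmonic function and a function in
$H^1_0(B_{1/2})$, we obtain
\[
\int_{B_\vartheta}|\bd\times\nabla\bd|^2\le C(\vartheta^3+\delta_0)I+Cr .
\]
Since $|\bd|^2|\nabla\bd|^2=|\bd\times\nabla\bd|^2+\frac14|\nabla w|^2$, this and
\eqref{radial} yield
$\int_{B_\vartheta}e\le C(\vartheta^3+\beta^2+\delta_0^{1/2})I+Cr$. Choosing first
$\vartheta$, and then $\beta$ and $\delta_0$, proves \eqref{decay}.

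\emph{Step 3.} Let $r_*=\min\{\ve/\beta,\frac12\}$. Iterating \eqref{decay} gives
$\Theta(0,s)\le Cs^{1/2}$ for $r_*/2\le s\le1$. For $s<r_*/2$, H\"older's inequality
and \eqref{linear} with $r=r_*$ give
\[
\frac1s\int_{B_s}|\nabla\bd|^2\le Cs\|\nabla\bd\|^2_{L^6(B_{r_*/2})}
\le C\frac s{r_*}\,r_*^{1/2}\le Cs^{1/2}.\qedhere
\]
\end{proof}

\section{Cancellation of the concentrated force}

This section is deterministic, and $D\subset\R^3$ is bounded and open. For
$\Lambda\ge1$, let $\mathbf X(\Lambda)$ be the class of tuples
$(\bu,\bv,\bd,\tau,\by)$ on $[0,T]\times D$ that have the following properties for
some $\ve\in(0,1]$. We write $\bg=(\nabla\bd)^T\tau$.
\begin{enumerate}
\item[(H1)] For a.e.\ $t$, the pair $(\bd(t),\tau(t))$ satisfies \eqref{slice} and
$\int_De\le\Lambda$.
\item[(H2)] The norms of $\tau,\nabla\bu,\nabla\bv$ in $L^2((0,T)\times D)$, of
$\bu,\bv$ in $L^2(0,T;L^6)$, and of $\by$ in $C^{1/3}([0,T];L^{12})$ are at most
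$\Lambda$.
\item[(H3)] For all $s,t$,
$\ \bd(t)-\bd(s)=\int_s^t(\tau-\nabla\cdot(\bu\otimes\bd))\,dt'+\by(t)-\by(s)$.
\item[(H4)] For every divergence-free $\Phi\in C_c^\infty((0,T)\times D;\R^3)$,
\[
\iint\bg\cdot\Phi=\iint\big(\bv\cdot\pa_t\Phi-\nabla\bv:\nabla\Phi
-(\bu\cdot\nabla\bu)\cdot\Phi\big).
\]
\end{enumerate}

\begin{proposition}\label{key}
Let $\varphi\in C_c^\infty((0,T)\times D;\R^3)$ be divergence-free with
$|\varphi|\le1$, and let $\delta>0$. There is $L_*=L_*(D,T,\varphi,\Lambda,\delta)$
such that, for every element of $\mathbf X(\Lambda)$ and every $L\ge L_*$,
\[
\Big|\iint_{\{|\nabla\bd|>L\}}\bg\cdot\varphi\Big|
\le\delta+3\iint_{\{\sqrt L<|\nabla\bd|\le L\}}|\bg| .
\]
\end{proposition}

The proof needs two lemmas. For $K\subset\R^3$ let $K^r=\{x:\dist(x,K)<r\}$. Call a
compact set $K$ \emph{$(A,\rho,R)$-thin} if, whenever $\rho\le s\le r\le R$, we have
$|K^s|\le As^2$ and the part of $K$ in any ball of radius $r$ can be covered by at
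most $Ar/s$ balls of radius $s$. Fix $\theta=10^{-3}$. To a large number $\ell$,
which will be the size of $|\nabla\bd|$, we attach three lengths and a time:
\begin{equation}\label{scales}
\lambda=\ell^{-1-2\theta},\qquad\rho=\ell^{-1+7\theta},\qquad
R=\ell^{-1+15\theta/2},\qquad\kappa=\ell^{-8/5}.
\end{equation}

\begin{lemma}\label{thin}
Let $D'\Subset D$. Suppose that \eqref{slice} holds, $\int_De\le\Lambda$ and
$\|\tau\|\le M$. There are $A$ and $\ell_0$, depending only on $D',D,\Lambda,M$,
such that for $\ell\ge\ell_0$ the set
$K=\{x\in\overline{D'}:|\nabla\bd_\lambda(x)|\ge\ell/4\}$ is $(A,\rho,R)$-thin.
\end{lemma}

\begin{proof}
Take $\ell$ so large that $RM^2\le\delta_0/2$ and $6R<\dist(D',\pa D)$. Let $x\in K$
and $\rho/2\le s\le R$. If $\Theta(x,s)\le\delta_0/2$, then Lemma \ref{small} gives
\[
|\nabla\bd_\lambda(x)|\le C\lambda^{-1}(\lambda/s)^{1/4}\le C\ell^{1-\theta/4}<\ell/4
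\]
for large $\ell$, a contradiction. Hence $\Theta(x,s)>\delta_0/2$.

Now let $\rho\le s\le r\le R$, and let $\{x_i\}$ be a maximal $s$-separated subset
of the part of $K$ in a ball of radius $r$. The balls $B_s(x_i)$ cover that part.
The balls $B_{s/2}(x_i)$ are disjoint, and each carries energy at least
$\delta_0s/4$. They lie in $B_{3r}(x_1)$, whose energy is at most $Cr$ by Lemma
\ref{basic}(i). So there are at most $Cr/s$ of them. Likewise, a maximal
$s$-separated subset of all of $K$ has at most $4\Lambda/(\delta_0s)$ points, which
gives $|K^s|\le Cs^2$.
\end{proof}

The second lemma provides a divergence-free logarithmic cut-off. The flux crossing
a neighbourhood of $K$ has to be sent back, and we send it along paths that avoid
$K$. The vertices of these paths are chosen by averaging, as in the
Federer--Fleming deformation theorem \cite{FF}.

\begin{lemma}\label{cutoff}
For each $A\ge1$ there is $C=C(A)$ with the following property. Let $K$ be
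$(A,\rho,R)$-thin, with $N=\log(R/\rho)\ge C$. There are a function
$\chi:\R^3\to[0,1]$, equal to one on $K$, and a linear map $E$ from the
divergence-free fields in $C_c^\infty(\R^3;\R^3)$ to themselves, such that $E\psi$
vanishes outside $K^R\cap(\supp\psi)^R$ and
\begin{align*}
\|E\psi\|_\infty+\rho\|\nabla E\psi\|_\infty&\le C\|\psi\|_\infty,\\
\|E\psi-\chi\psi\|_\infty&\le C\big(N^{-1}\|\psi\|_\infty+R\|\nabla\psi\|_\infty\big),\\
\|\nabla E\psi\|_{L^2}&\le C\big(N^{-1/2}\|\psi\|_\infty+R\|\nabla\psi\|_\infty\big).
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: one scale.} Let $\sigma=\sigma(A)<\frac1{10}$ be fixed below, and
suppose $\rho\le\sigma r$ and $5r\le R$. We construct a linear map $E_r$ such that
$E_r\psi$ is smooth and divergence-free, vanishes outside
$K^{5r}\cap(\supp\psi)^{5r}$, and satisfies
\begin{equation}\label{onescale}
E_r\psi=\eta_{\sigma r}*\psi\ \text{ on }K^{\sigma r},\qquad
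|E_r\psi|+r|\nabla E_r\psi|\le C\|\psi\|_\infty .
\end{equation}
By scaling we take $r=1$. Let $\mathcal Q$ be the family of closed unit lattice
cubes $Q$ with $\dist(Q,K)\le2$, and let $U$ be their union. Then
$K^2\subset U\subset K^4$.

For $Q\in\mathcal Q$ let $Q^*$ be the concentric cube of side $3$. By thinness,
$Q^*\cap K^{2\sigma}$ is covered by at most $3A/\sigma$ balls $B_{3\sigma}(x_i)$. By
averaging over $Q$, there is $p_Q\in Q$ with $\sum_i|p_Q-x_i|^{-2}\le C_0A/\sigma$,
where $C_0$ is absolute. The points $y\in Q^*$ for which the segment $[p_Q,y]$
meets $B_{3\sigma}(x_i)$ form a set of measure at most
$C_0\sigma^2|p_Q-x_i|^{-2}$. So the points $y\in Q^*$ for which $[p_Q,y]$ meets
$K^{2\sigma}$ have total measure at most $C_0^2A\sigma$. Fix $\sigma$ so that this
is less than $\frac12$. If $Q,Q'\in\mathcal Q$ share a face $F$, there is then a
point $y\in Q$ such that the polygon $\gamma_F$ from $p_Q$ through $y$ to $p_{Q'}$
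avoids $K^{2\sigma}$. This polygon lies in $Q\cup Q'$.

For an oriented polygon $\gamma$, let $[\![\gamma]\!]$ be its unit tangent times
arclength measure. Its divergence is the Dirac mass at the initial point minus the
Dirac mass at the final point. Define the vector measure
\[
m=\psi\mathbf 1_U\,dx
-\sum_{F=Q\cap Q'}\Big(\int_F\psi\cdot\nu\Big)[\![\gamma_F]\!]
-\sum_{F\subset\pa U}\int_F(\psi\cdot\nu)(y)\,[\![p_Q,y]\!]\,d\mathcal H^2(y).
\]
The first sum runs once over each face common to two cubes $Q,Q'\in\mathcal Q$. In
the second sum, $Q$ is the cube of $\mathcal Q$ containing $F$. In both, $\nu$ is
the outer normal of $Q$.

The endpoints $y\in\pa U$ cancel
$\nabla\cdot(\psi\mathbf 1_U)=-\psi\cdot\nu\,\mathcal H^2|_{\pa U}$. The
coefficient of $\delta_{p_Q}$ in $\nabla\cdot m$ is $-\int_{\pa Q}\psi\cdot\nu=0$.
Hence $\nabla\cdot m=0$. A cube with a face in $\pa U$ has distance greater than
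one from $K$, so $m=\psi\,dx$ on $K^{2\sigma}$. Moreover, $m$ is supported in
$U\cap(\supp\psi)^3$ and has mass at most $C\|\psi\|_\infty$ in each unit ball.
Thus $E_1\psi=\eta_\sigma*m$ has the required properties.

\emph{Step 2: averaging over scales.} Put $r_k=\frac R5(\frac\sigma5)^{k-1}$ for
$1\le k\le N'$, where $N'$ is the largest integer with $\sigma r_{N'}\ge\rho$. Then
$N'\ge N/C$. Define
\[
E=\frac1{N'}\sum_kE_{r_k},\qquad\chi=\frac1{N'}\sum_k\mathbf 1_{K^{\sigma r_k}} .
\]
The first estimate follows from \eqref{onescale}. Since $5r_{k+1}=\sigma r_k$, the
shells $Z_k=K^{5r_k}\setminus K^{\sigma r_k}$ are disjoint. On $K^{\sigma r_k}$ we
have $|E_{r_k}\psi-\psi|\le R\|\nabla\psi\|_\infty$ and
$|\nabla E_{r_k}\psi|\le\|\nabla\psi\|_\infty$. This gives the second estimate, and
also
\[
|\nabla E\psi|\le\|\nabla\psi\|_\infty\mathbf 1_{K^R}
+\frac{C\|\psi\|_\infty}{N'}\sum_kr_k^{-1}\mathbf 1_{Z_k}.
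\]
The third estimate follows, because $|K^R|\le AR^2$ and $|Z_k|\le25Ar_k^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose an open set $D'\Subset D$ with $\supp\varphi\subset(0,T)\times D'$.

\emph{Step 1: good times.} Let $a(t)=\|\tau(t)\|+\|\bu(t)\|_{L^6}$, extended by
zero outside $(0,T)$. Let $\mathcal G$ be the set of times $t$ at which (H1) holds,
$a(t)\le M$, and $\int_{t-r}^{t+r}a\le2Mr$ for all $r>0$. By the Hardy--Littlewood
maximal theorem, $|(0,T)\setminus\mathcal G|\le C\Lambda^2M^{-2}$. Since
$\|\bg(t)\|_{L^1}\le(2\Lambda)^{1/2}\|\tau(t)\|$, we can fix $M=M(\Lambda,\delta)$
so that
\begin{equation}\label{bad}
\int_{(0,T)\setminus\mathcal G}\|\bg(t)\|_{L^1}\,dt\le\delta/4 .
\end{equation}
From now on, constants and the required size of $L$ depend only on
$D,T,\varphi,\Lambda,M$. For $j\ge0$ put $L_j=L^{(1+\theta)^j}$, and let
$\lambda_j,\rho_j,R_j,\kappa_j$ be given by \eqref{scales} with $\ell=L_j$. For each
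fixed $\alpha>0$,
\begin{equation}\label{sums}
\sum_jL_j^{-\alpha}\le C_\alpha L^{-\alpha},\qquad
\sum_j(\log L_j)^{-\alpha}\le C_\alpha(\log L)^{-\alpha}.
\end{equation}

\emph{Step 2: concentrations stay in place.} Let $s\in\mathcal G$ and
$|t-s|\le2\kappa_j$. Convolve (H3) with $\nabla\eta_\lambda$, $\lambda=\lambda_j$.
We have
$\|\nabla\eta_\lambda\|_{L^2}+\|\nabla^2\eta_\lambda\|_{L^{6/5}}\le C\lambda^{-5/2}$
and $\|\nabla\eta_\lambda\|_{L^{12/11}}\le C\lambda^{-5/4}$. Therefore, on $D'$,
\begin{equation}\label{persist}
|\nabla\bd_{\lambda_j}(t)-\nabla\bd_{\lambda_j}(s)|
\le C\kappa_j\lambda_j^{-5/2}+C\kappa_j^{1/3}\lambda_j^{-5/4}
\le CL_j^{0.91}\le L_j/4 .
\end{equation}

Choose $0\le\xi\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\xi(\cdot-i)=1$, and
put $\xi_{ji}(t)=\xi(t/\kappa_j-i)$. If the interval
$((i-1)\kappa_j,(i+1)\kappa_j)$ meets $\mathcal G$, pick a point $s_{ji}$ in the
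intersection and set
\[
K_{ji}=\{x\in\overline{D'}:|\nabla\bd_{\lambda_j}(s_{ji},x)|\ge L_j/4\}.
\]
By Lemma \ref{thin} this set is $(A,\rho_j,R_j)$-thin, with $A$ independent of $i$
and $j$. Let $E_{ji}$ and $\chi_{ji}$ be given by Lemma \ref{cutoff}, where
$N=\frac\theta2\log L_j$. If the interval misses $\mathcal G$, or if $K_{ji}$ is
empty, let $E_{ji}=0$ and $\chi_{ji}=0$. Put
$\chi_j=\sum_i\xi_{ji}\chi_{ji}\in[0,1]$. By \eqref{persist},
\begin{equation}\label{chi}
\chi_j(t,x)=1\quad\text{if }t\in\mathcal G,\ x\in D'\text{ and }
|\nabla\bd_{\lambda_j}(t,x)|>L_j/2 .
\end{equation}

\emph{Step 3: the test field.} Define smooth divergence-free fields by
\[
\psi_0=\varphi,\qquad\Phi_j(t)=\sum_i\xi_{ji}(t)E_{ji}\psi_j(t),\qquad
\psi_{j+1}=\psi_j-\Phi_j .
\]
They vanish at times when $\varphi$ does. At step $j$ the spatial support grows by
at most $R_j$, so for large $L$ they all belong to $C_c^\infty((0,T)\times D')$. We
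claim that
\begin{equation}\label{induct}
\|\psi_j\|_\infty\le2,\qquad R_j\|\nabla\psi_j\|_\infty\le L_j^{-\theta/4},\qquad
\kappa_j\|\pa_t\psi_j\|_\infty\le1 .
\end{equation}
This holds for $j=0$ when $L$ is large. Suppose it holds up to $j$. Since $E_{ji}$
commutes with $\pa_t$, Lemma \ref{cutoff} gives, with $C$ independent of $j$,
\begin{gather}
\|\Phi_j\|_\infty+\rho_j\|\nabla\Phi_j\|_\infty+\kappa_j\|\pa_t\Phi_j\|_\infty\le C,
\qquad\|\nabla\Phi_j(t)\|\le C(\log L_j)^{-1/2},\label{Phi}\\
|\psi_{j+1}-(1-\chi_j)\psi_j|\le C(\log L_j)^{-1}.\label{step}
\end{gather}
By \eqref{step} and \eqref{sums}, $\|\psi_{j+1}\|_\infty\le1+C/\log L\le2$. By
\eqref{Phi},
\begin{align*}
R_{j+1}\|\nabla\psi_{j+1}\|_\infty&\le CR_{j+1}/\rho_j
=CL_j^{-\theta/2+15\theta^2/2}\le L_{j+1}^{-\theta/4},\\
\kappa_{j+1}\|\pa_t\psi_{j+1}\|_\infty&\le C\kappa_{j+1}/\kappa_j
=CL_j^{-8\theta/5}\le1 .
\end{align*}
This proves \eqref{induct}. Note also that $\Phi_j(t)$ and $\pa_t\Phi_j(t)$ vanish
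outside a set of measure at most $2AR_j^2$.

\emph{Step 4: the estimate.} Fix $J\ge1$ and let
$\Phi=\sum_{j<J}\Phi_j=\varphi-\psi_J$. Then $|\Phi|\le3$ and
\begin{equation}\label{split}
\iint_{\{|\nabla\bd|>L\}}\bg\cdot\varphi
=\iint\bg\cdot\Phi-\iint_{\{|\nabla\bd|\le L\}}\bg\cdot\Phi
+\iint_{\{|\nabla\bd|>L\}}\bg\cdot\psi_J .
\end{equation}
We bound the three terms on the right in turn.

For the first term we use (H4). By (H2), $\bv\in L^1(0,T;L^6)$ and
$\bu\cdot\nabla\bu\in L^1(0,T;L^{3/2})$. H\"older's inequality and \eqref{Phi} give
\[
\Big|\iint\bg\cdot\Phi\Big|
\le C\sum_j\big(\kappa_j^{-1}R_j^{5/3}+(\log L_j)^{-1/2}+R_j^{2/3}\big)
\le C(\log L)^{-1/2},
\]
because $\kappa_j^{-1}R_j^{5/3}\le L_j^{-1/20}$.

For the second term, $\Phi(t)$ vanishes outside a set of measure at most $CR_0^2$.
Hence
\[
\iint_{\{|\nabla\bd|\le L\}}|\bg||\Phi|
\le C\sqrt L\,R_0+3\iint_{\{\sqrt L<|\nabla\bd|\le L\}}|\bg|,
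\qquad\sqrt L\,R_0\le L^{-1/4}.
\]

In the third term, the times outside $\mathcal G$ contribute at most $\delta/2$ by
\eqref{bad}. Let $t\in\mathcal G$ and $j<J$, and consider the points $x\in D'$ with
$L_j<|\nabla\bd|\le L_{j+1}$. At those where $|\nabla\bd_{\lambda_j}|>L_j/2$,
\eqref{chi} and \eqref{step} give
\[
|\psi_J|\le\sum_{k\ge j}C(\log L_k)^{-1}\le C(\log L)^{-1}.
\]
On the set $Y_j(t)$ of the remaining points we have
$|\nabla\bd|\le2|\nabla\bd-\nabla\bd_{\lambda_j}|$. So Lemma \ref{basic}(ii) gives
\[
\int_{Y_j(t)}|\nabla\bd|^2
\le2L_{j+1}\|\nabla\bd-\nabla\bd_{\lambda_j}\|_{L^1(D')}
\le CL_{j+1}\lambda_j=CL_j^{-\theta},
\]
and therefore $\int_{Y_j(t)}|\bg|\le CL_j^{-\theta/2}$. Summing over $j$, we bound
the third term of \eqref{split} by
\[
\frac\delta2+\frac C{\log L}+CL^{-\theta/2}+2\iint_{\{|\nabla\bd|>L_J\}}|\bg| .
\]
No constant depends on $J$, and the last integral tends to zero as $J\to\infty$.
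The proposition follows once $C(\log L)^{-1/2}\le\delta/2$.
\end{proof}

\begin{remark}\label{two}
Lemma \ref{basic}(ii) and Proposition \ref{key} also hold for $D\subset\R^2$, with
$6$ in place of $3$ in the proposition. To see this, extend all functions to
$D\times(-1,1)$ independently of $x_3$, with $u_3=v_3=0$. Property (H4) is
preserved, since integrating the first two components of $\Phi$ in $x_3$ gives a
planar divergence-free field. Then use the test field $(\varphi,0)\zeta(x_3)$, where
$\zeta\in C_c^\infty(-1,1)$, $0\le\zeta\le1$ and $\int\zeta=1$.
\end{remark}

\section{Convergence of the Ginzburg--Landau approximation}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Apply Lemma \ref{compact}. The convergences \eqref{conv} and the moment bounds give
the asserted weak convergence. The bound on $F_\ve(\bd^\ve)$ gives $|\bd|=1$. It
remains to prove the convergence of the gradients, \eqref{tension} and \eqref{mom}.

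\emph{Step 1: the gradients.} For $D'\Subset D$ write
\[
\nabla\bd^\ve-\nabla\bd=(\nabla\bd^\ve-\nabla\bd^\ve_\lambda)
+\nabla\eta_\lambda*(\bd^\ve-\bd)+(\nabla\bd_\lambda-\nabla\bd).
\]
By Lemmas \ref{basic}(ii) and \ref{moments}, the first term has norm at most
$C\lambda$ in $L^1(\Omega'\times(0,T)\times D')$. The second tends to zero there as
$\ve\to0$, and the third as $\lambda\to0$. Hence $\nabla\bd^\ve\to\nabla\bd$ in
measure on $\Omega'\times(0,T)\times D$ (compare \cite{BM}). The $L^2$ bound
improves this to convergence in $L^p$ for $p<2$.

\emph{Step 2: the tension.} By \eqref{dir} and the stochastic Fubini theorem, for
a.e.\ $x$ the process $\bd(\cdot,x)$ has a version that is a continuous
semimartingale of unit length. We have $\bd\cdot\pa_i\bd=0$,
$\bd\cdot(\bd\times\bh)=0$ and $\bd\cdot((\bd\times\bh)\times\bh)=-|\bd\times\bh|^2$.
So It\^o's formula gives $0=d|\bd|^2=2\bd\cdot\tau\,dt$, that is, $\tau\perp\bd$.

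Next, test \eqref{GL} with $\psi\times\bd^\ve$ for smooth $\psi\in\bV$. The penalty
term drops out, and in the limit
\begin{equation}\label{cross}
\ip\tau{\psi\times\bd}=-\ip{\nabla\bd}{\nabla\psi\times\bd}\qquad\text{for a.e. }t .
\end{equation}
By density this holds for all $\psi\in\bV$. Replace $\psi$ by $\bd\times\psi$, where
$\psi\in\bV\cap L^\infty$. Since $\tau\perp\bd$, the left side becomes
$\ip\tau\psi$. The right side becomes the right side of \eqref{tension}.

\emph{Step 3: the force.} Put $\bg^\ve=(\nabla\bd^\ve)^T\tau^\ve$ and
$\bg=(\nabla\bd)^T\tau$. Let $\varphi$ be as in Proposition \ref{key}. We claim that
\begin{equation}\label{force}
\iint\bg^\ve\cdot\varphi\to\iint\bg\cdot\varphi\qquad\text{in probability}.
\end{equation}
Let $\bz^\ve$ and $\by^\ve$ be as in Section 2, and set $\bv^\ve=\bu^\ve-\bz^\ve$.
Subtracting the equation for $\bz^\ve$ from \eqref{mom} removes the stochastic
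integral, so (H4) holds almost surely. By Lemma \ref{moments}, the event
\[
\Omega_{\ve,\Lambda}=\{(\bu^\ve,\bv^\ve,\bd^\ve,\tau^\ve,\by^\ve)\in\mathbf X(\Lambda)\}
\]
has probability tending to one as $\Lambda\to\infty$, uniformly in $\ve$. On this
event, for $L\ge L_*$, Proposition \ref{key} and Remark \ref{two} give
\begin{align*}
\Big|\iint(\bg^\ve-\bg)\cdot\varphi\Big|\le{}&
\Big|\iint\big(\bg^\ve\mathbf 1_{\{|\nabla\bd^\ve|\le L\}}
-\bg\mathbf 1_{\{|\nabla\bd|\le L\}}\big)\cdot\varphi\Big|
+\iint_{\{|\nabla\bd|>L\}}|\bg|\\
&+\delta+6\Lambda\big\|\nabla\bd^\ve
\mathbf 1_{\{\sqrt L<|\nabla\bd^\ve|\le L\}}\big\|_{L^2((0,T)\times D)} .
\end{align*}
For all but countably many $L$, the sets $\{|\nabla\bd|=L\}$ and
$\{|\nabla\bd|=\sqrt L\}$ are null in $\Omega'\times(0,T)\times D$. For such $L$,
Step 1 and bounded convergence show that both truncations of $\nabla\bd^\ve$
converge in $L^2(\Omega'\times(0,T)\times D)$ to the corresponding truncations of
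$\nabla\bd$. Since $\tau^\ve\rightharpoonup\tau$ almost surely, the first term on
the right tends to zero in probability. The last norm tends in probability to a
quantity that is at most $\|\nabla\bd\,\mathbf 1_{\{|\nabla\bd|>\sqrt L\}}\|_{L^2}$.
Letting $\ve\to0$, $L\to\infty$, $\delta\to0$ and $\Lambda\to\infty$, in this order,
proves \eqref{force}.

Finally, fix a divergence-free test field on $D$, and apply \eqref{force} to its
products with functions in $C_c^\infty(0,T)$. Together with Lemma \ref{compact},
this shows that the difference of the two sides of \eqref{mom} has zero
distributional derivative in $t$. The difference is continuous and vanishes at
$t=0$. Hence \eqref{mom} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $n=2$. By \eqref{tension}, $-\Delta\bd=\mathcal O\cdot\nabla\bd-\tau$ for a.e.\
$(\omega,t)$, where $\mathcal O^{ij}=d^i\nabla d^j-d^j\nabla d^i$ is antisymmetric
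and square integrable. By \cite[Theorem 1.1]{ST}, an $H^1$ solution of such a
system on a disc, with source term in $L^p$ and $1<p<2$, belongs to
$W^{2,p}_{\rm loc}$. For $p=3/2$ this gives $\nabla\bd\in W^{1,3/2}_{\rm loc}\subset
L^6_{\rm loc}$, and the product rule yields \eqref{forms}.

Let $n=3$. By Lemma \ref{moments} and Fatou's lemma, for a.e.\ $(\omega,t)$ there
is a subsequence along which $\En_\ve(t)$ is bounded and $\|\tau^\ve(t)\|\le M$ for
some $M$. We fix such a pair and drop it from the notation. We may assume that
$\tau^\ve\rightharpoonup\tilde\tau$ in $L^2$ and that the energy densities converge
to a finite measure $\mu$ on $D$. Call $x$ \emph{regular} if, for some $r>0$,
\[
\overline B_{2r}(x)\subset D,\qquad rM^2\le\delta_0/2,\qquad
\mu(\overline B_{2r}(x))<\delta_0r/2 .
\]
The regular points form an open set. By Vitali's covering lemma, its complement
$\Sigma$ satisfies $\mathcal H^1(\Sigma)\le C\mu(D)$.

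Near a regular point, Lemma \ref{small} and Morrey's Dirichlet growth theorem bound
$\bd^\ve$ in $C^{1/4}$. Thus $\bd^\ve\to\bd$ locally uniformly in
$D\setminus\Sigma$. By Lemma \ref{basic}(ii), it follows that
$F_\ve(\bd^\ve)\to0$ in $L^1_{\rm loc}(D\setminus\Sigma)$ and that, for
$\zeta\in C_c^\infty(D\setminus\Sigma)$,
\[
\int\zeta\,\nabla\bd^\ve:\nabla(\bd^\ve-\bd)
=-\int(\zeta\Delta\bd^\ve+\nabla\zeta\cdot\nabla\bd^\ve)\cdot(\bd^\ve-\bd)\to0 .
\]
Hence $\bd^\ve\to\bd$ in $H^1_{\rm loc}(D\setminus\Sigma)$. The first identity in
\eqref{id1} now gives \eqref{forms} in $D\setminus\Sigma$, with $\tilde\tau$ in
place of $\tau$. The second identity in \eqref{id1} and \eqref{cross} give
$\bd\times\tilde\tau=\bd\times\tau$. So $\tilde\tau-\tau$ is parallel to $\bd$, and
$(\nabla\bd)^T\tilde\tau=(\nabla\bd)^T\tau$.
\end{proof}

\begin{remark}\label{example}
In dimension three the stress form is not weakly closed. This is a consequence of
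the non-compactness of stationary harmonic maps found by Ding--Li--Li \cite{DLL},
of which we give a short version. For a rational map $\gamma:\Sp\to\Sp$, the map
$\bd_\gamma(x)=\gamma(x/|x|)$ is weakly harmonic in $B_1$. So $(0,\bd_\gamma)$
solves the noise-free equations in force form, with $\tau=0$. Integration by parts
outside a small ball gives, for divergence-free $\varphi\in C_c^\infty(B_1)$,
\[
\int\nabla\bd_\gamma\odot\nabla\bd_\gamma:\nabla\varphi=c(\gamma)\cdot\varphi(0),
\qquad c(\gamma)=\frac12\int_{\Sp}|\nabla\gamma|^2y\,d\mathcal H^2(y).
\]
Thus the stress form holds exactly when $c(\gamma)=0$.

Take $\gamma_{a,b}(z)=bz^2+a/z$ with $a\ge0$ and $b>0$, where $z$ is the
stereographic coordinate vanishing at $e_3$. The energy density is invariant under
$z\mapsto e^{2\pi i/3}z$, so $c(\gamma_{a,b})=c(a,b)e_3$. We have $c(0,1)=0$ and
$c(0,b)\to-8\pi$ as $b\to0$. As $a\downarrow0$, energy $4\pi$ concentrates at $e_3$,
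so $c(a,b)\to c(0,b)+4\pi$ locally uniformly in $b$. By the intermediate value
theorem there are $a_k\downarrow0$ and $b_k\to b>0$ with $c(a_k,b_k)=0$, and then
$c(0,b)=-4\pi$. The corresponding steady solutions have energy $12\pi$ and satisfy
both forms. Their weak limit satisfies only the force form. We do not know whether
this can happen for Ginzburg--Landau limits.
\end{remark}

\appendix
\section{The Galerkin scheme and It\^o's formula}

Fix $\ve$. Let $P_k$ be the projection of $\bH$ onto the span $\bH_k$ of the first
$k$ Stokes eigenfunctions. Replace the momentum equation of the Ginzburg--Landau
system by its projection onto $\bH_k$, with $\bu(0)=P_k\bu_0$, and leave the
director equation unchanged. Let $\bd_*=0$ in the Neumann case. In the Dirichlet
case let $\bd_*$ be the harmonic extension of $\bd_0|_{\pa D}$. We solve for
$(\bu,\bd-\bd_*)\in\bH_k\times\bV$.

Fields $\varphi\in\bH_k$ are smooth and vanish on $\pa D$, so \eqref{id1} gives
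$\ip{(\nabla\bd)^T\tau}{\varphi}=-\ip{\nabla\bd\odot\nabla\bd}{\nabla\varphi}$.
Hence all drift terms other than $\Delta\bd$ are Lipschitz on bounded sets, as maps
from $\bH_k\times\bV$ to $\bH_k\times L^2$. The noise coefficients are Lipschitz
with values in $\bH_k\times\bV$. After truncating the nonlinear terms, the
variational theory \cite[Theorem 4.2.4]{PR} gives a unique solution up to an
explosion time. It is continuous in $\bH_k\times\bV$, and $\Delta\bd$ is square
integrable in space and time.

As in Step 2 of the proof of Theorem \ref{main}(b), the noise drops out of It\^o's
formula for $|\bd|^2$. Thus $w=1-|\bd|^2$ satisfies, pathwise,
\[
\pa_tw+\bu\cdot\nabla w-\Delta w+2\ve^{-2}|\bd|^2w=2|\nabla\bd|^2,
\]
with zero initial data and homogeneous boundary conditions. Testing with the
negative part of $w$ gives $|\bd|\le1$. It\^o's formula also gives
\begin{align*}
d\,\tfrac12\|\bu\|^2={}&\big(-\|\nabla\bu\|^2-\ip\tau{\bu\cdot\nabla\bd}
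+\tfrac12\|P_kS(\bu)\|^2_{\mathcal L_2}\big)dt+\ip\bu{S(\bu)dW_1},\\
d\!\int_DF_\ve(\bd)={}&\ip{\f_\ve(\bd)}{\tau-\bu\cdot\nabla\bd}\,dt,\\
d\,\tfrac12\|\nabla\bd\|^2={}&-\ip{\Delta\bd}{\tau-\bu\cdot\nabla\bd}\,dt
+\ip{\nabla\bd}{\bd\times\nabla\bh}\,dW_2\\
&+\tfrac12\big(\|\nabla(\bd\times\bh)\|^2
+\ip{\nabla\bd}{\nabla((\bd\times\bh)\times\bh)}\big)dt .
\end{align*}
Expanding and using the Jacobi identity, we find, for each derivative $\pa$,
\[
|\pa(\bd\times\bh)|^2+\pa\bd\cdot\pa((\bd\times\bh)\times\bh)
=|\bd\times\pa\bh|^2+\pa\bd\cdot(\bd\times(\bh\times\pa\bh)).
\]
When the three equations are added, the terms $\ip\tau{\bu\cdot\nabla\bd}$ cancel.
This gives \eqref{energy} with $\En_\ve$ in place of $\En_0$, and with the initial
energy of $(\bu_0,\bd_0)$ on the right. The proof of Lemma \ref{moments} then rules
out explosion.

\begin{thebibliography}{99}

\bibitem{BGO} L. Boccardo, T. Gallou\"et and L. Orsina, \emph{Existence and
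uniqueness of entropy solutions for nonlinear elliptic equations with measure
data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 539--551.

\bibitem{BM} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of the
gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal.
\textbf{19} (1992), 581--597.

\bibitem{BHP} A. de Bouard, A. Hocquet and A. Prohl, \emph{Existence, uniqueness
and regularity for the stochastic Ericksen--Leslie equation}, arXiv:1902.05921.

\bibitem{BN} F. Brandt and V. Nguyen, \emph{Existence of global weak solutions for
a simplified Ericksen--Leslie fluid interacting with a rigid body},
arXiv:2611.20677.

\bibitem{BFH} D. Breit, E. Feireisl and M. Hofmanov\'a, \emph{Stochastically forced
compressible fluid flows}, De Gruyter, 2018.

\bibitem{BHR} Z. Brze\'zniak, E. Hausenblas and P. A. Razafimandimby, \emph{Some
results on the penalised nematic liquid crystals driven by multiplicative noise:
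weak solution and maximum principle}, Stoch. Partial Differ. Equ. Anal. Comput.
\textbf{7} (2019), 417--475.

\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for
Hardy spaces in several variables}, Ann. of Math. \textbf{103} (1976), 611--635.

\bibitem{DGT} A. Debussche, N. Glatt-Holtz and R. Temam, \emph{Local martingale and
pathwise solutions for an abstract fluids model}, Phys. D \textbf{240} (2011),
1123--1144.

\bibitem{DLL} W. Ding, J. Li and W. Li, \emph{Nonstationary weak limit of a
stationary harmonic map sequence}, Comm. Pure Appl. Math. \textbf{56} (2003),
270--277.

\bibitem{DM} R. DiPerna and A. Majda, \emph{Reduced Hausdorff dimension and
concentration-cancellation for two-dimensional incompressible flow}, J. Amer. Math.
Soc. \textbf{1} (1988), 59--95.

\bibitem{DHW} H. Du, T. Huang and C. Wang, \emph{Weak compactness of simplified
nematic liquid flows in 2D}, arXiv:2006.04210.

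\bibitem{DLS} H. Du, F.-N. Lee and G. Simonett, \emph{On nematic electrolytes},
arXiv:2605.18602.

\bibitem{DW} H. Du and C. Wang, \emph{Global weak solutions to the stochastic
Ericksen--Leslie equations in dimension two}, arXiv:2011.09355.

\bibitem{Ev} L. C. Evans, \emph{Partial regularity for stationary harmonic maps into
spheres}, Arch. Rational Mech. Anal. \textbf{116} (1991), 101--113.

\bibitem{FF} H. Federer and W. Fleming, \emph{Normal and integral currents}, Ann. of
Math. \textbf{72} (1960), 458--520.

\bibitem{FG} Z. Feng, J. F. Grotowski, M.-C. Hong, C. van der Heide and J. Wu,
\emph{Existence of strong solutions of the stochastic Ericksen--Leslie system with
general Frank constants}, arXiv:2612.04344.

\bibitem{Hong} M.-C. Hong, \emph{Global existence of solutions of the simplified
Ericksen--Leslie system in dimension two}, Calc. Var. Partial Differential
Equations \textbf{40} (2011), 15--36.

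\bibitem{Ja} A. Jakubowski, \emph{The almost sure Skorokhod representation for
subsequences in nonmetric spaces}, Theory Probab. Appl. \textbf{42} (1997),
167--174.

\bibitem{Ko} J. Kortum, \emph{Concentration-cancellation in the Ericksen--Leslie
model}, Calc. Var. Partial Differential Equations \textbf{59} (2020), no.~6.

\bibitem{KW} J. Kortum and C. Wang, \emph{Existence and compactness of global weak
solutions of three-dimensional axisymmetric Ericksen--Leslie system}, 2025.

\bibitem{La} R. Lasarzik, \emph{Measure-valued solutions to the Ericksen--Leslie
model equipped with the Oseen--Frank energy}, arXiv:1711.04638.

\bibitem{LR} R. Lasarzik and M. E. V. Reiter, \emph{Analysis and numerical
approximation of energy-variational solutions to the Ericksen--Leslie equations},
arXiv:2210.17242.

\bibitem{LLW} F.-H. Lin, J. Lin and C. Wang, \emph{Liquid crystal flows in two
dimensions}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 297--336.

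\bibitem{LL} F.-H. Lin and C. Liu, \emph{Nonparabolic dissipative systems modeling
the flow of liquid crystals}, Comm. Pure Appl. Math. \textbf{48} (1995), 501--537.

\bibitem{LW} F.-H. Lin and C. Wang, \emph{Global existence of weak solutions of the
nematic liquid crystal flow in dimension three}, Comm. Pure Appl. Math.
\textbf{69} (2016), 1532--1571.

\bibitem{PR} C. Pr\'ev\^ot and M. R\"ockner, \emph{A concise course on stochastic
partial differential equations}, Lecture Notes in Math. 1905, Springer, 2007.

\bibitem{ST} B. Sharp and P. Topping, \emph{Decay estimates for Rivi\`ere's
equation, with applications to regularity and compactness}, Trans. Amer. Math. Soc.
\textbf{365} (2013), 2317--2339.

\end{thebibliography}
\end{document}
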